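\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\dd{\mathrm{d}}
\newcommand\EE{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\Aa{\mathcal{A}}
\newcommand\Ind{\mathbf{1}}

\title{Optimal taxation of L\'evy processes with bailouts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Al Ghanim, Loeffen and Watson showed that, when a spectrally negative L\'evy
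  process is taxed at its running maximum and must be bailed out below zero,
  it is optimal to combine a threshold tax rate with minimal bailouts. We give
  a short proof of their theorem in its full generality. It rests on writing
  the value of a threshold strategy as an average of the values of dividend
  barrier strategies. A single computation then gives both the value function
  and its optimality, and it is the same for processes of bounded and of
  unbounded variation.
\end{abstract}

\paragraph{Key words and phrases.} Spectrally negative L\'evy process,
loss-carry-forward taxation, capital injections, dividend barrier, scale
function, optimal control.

\section{Introduction}

Suppose that an insurance company pays tax whenever its capital sets a new
record, and that the government which collects the tax must also rescue the
company whenever the capital falls below zero. A high tax rate brings revenue
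early, but it makes expensive rescues more likely. Al Ghanim, Loeffen and Watson
\cite{ALW} found the best compromise when the capital is driven by a spectrally
negative L\'evy process: tax at the lowest permitted rate up to a threshold, tax
at the highest rate beyond it, and never inject more than solvency requires. The
purpose of this article is to give a simpler proof of that result.

Taxation of this kind was introduced into risk theory by Albrecher and Hipp
\cite{AH}. In the L\'evy model without bailouts it was optimised by Albrecher,
Renaud and Zhou \cite{ARZ} and by Wang and Hu \cite{WH}. With minimal bailouts,
Albrecher and Ivanovs \cite{AI} obtained first passage identities, and Wang, Wu
and Chi \cite{WWC} found the best level at which to begin taxing. The thesis
\cite{thesis} contains a version of the theorem which excludes taxation from zero
capital, and \cite[Section~1]{ALW} describes a result of Wang and Zhang for a
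smaller class of controls. The only proof of the full statement known to us is
the one in \cite{ALW}. We also draw on the work of Avram, Palmowski and Pistorius
\cite{APP} on dividends with bailouts.

We turn to the precise formulation, which is that of \cite{ALW}. Fix
$x\in\RR$ and $\bar x\ge x\vee0$, and let $X$ be a spectrally negative L\'evy
process started at $x$, equipped with the right-continuous enlargement of its
natural filtration. We write $\EE$ for $\EE_{x,\bar x}$. For a path $Y$, put
\[
  \overline Y_t=\bar x\vee\sup_{s\le t}Y_s,\qquad Y^+_t=Y_{t+}.
\]
Monotonicity is meant in the weak sense. The parameters are a discount rate
$q>0$, tax rate bounds $0\le\alpha\le\beta<1$ with $\beta>0$, and a cost $\eta$
per unit of bailout. With $\nu$ denoting the L\'evy measure of $-X$, we assume
throughout that
\begin{equation}\label{e:standing}
  \int_1^\infty\theta\,\nu(\dd\theta)<\infty\qquad\text{and}\qquad\eta\ge1.
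\end{equation}

\begin{definition}\label{d:admissible}
  A pair $\pi=(H,L)$ of adapted, left-continuous processes is an
  \emph{admissible control} if $H$ takes values in $[\alpha,\beta]$; $L$ is
  increasing, with $L_0=0$ and $\EE\int_0^\infty e^{-qs}\,\dd L^+_s<\infty$;
  the process $S=\overline{X+L}$ is continuous; and, almost surely, the
  controlled process
  \[
    U_t=X_t+L_t-\int_0^tH_s\,\dd S_s
  \]
  satisfies $U^+_t\ge0$ for all $t\ge0$. Its bailouts are \emph{minimal} if
  $\int_0^\infty\Ind_{\{U^+_s>0\}}\,\dd L^+_s=0$.
\end{definition}

Integrals against $\dd L^+$ include both endpoints, with an atom of size $L^+_0$
at time zero. The problem is to find, and attain,
\begin{equation}\label{e:control}
  v^*(x,\bar x)=\sup_{\pi\text{ admissible}}v^\pi(x,\bar x),\qquad
  v^\pi(x,\bar x)=\EE\biggl[\int_0^\infty e^{-qs}H_s\,\dd S_s
  -\eta\int_0^\infty e^{-qs}\,\dd L^+_s\biggr].
\end{equation}

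We simplify the solution in three ways. First, we observe that the candidate
value function is an average, over a random barrier, of the dividend value
functions of \cite{APP}. Its gradient and growth bounds, which are checked
separately in \cite{ALW}, are then inherited from the barrier strategies. The
inequality which singles out the optimal threshold becomes a statement about the
sign of one integral, and no comparison of differential equations is needed. The
two properties of barrier strategies which we use go back to \cite{APP}, and the
integration by parts which produces the integral appears in
\cite[Section~3.1]{ALW} for a different auxiliary function.

Second, one comparison formula replaces both the verification lemma and the
characterisation lemma of \cite{ALW}, along with the auxiliary problem stopped at
an upper level. Its proof is a mollified form of the usual verification argument.
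Smoothing the candidate from the right bounds the value of every control from
above, and smoothing it from the left gives the reverse bound when bailouts are
minimal. As a result we need no second derivatives of the candidate, and no
information about how the controlled process behaves at zero.

Third, we construct the optimally controlled process as a single fixed point. A
contraction is used in \cite{ALW}, following Le Gall and Yor, for a constant tax
rate, and is joined there to a recursive construction. Writing the accumulated
tax as a function of the pre-tax maximum, as in \cite{ALW-equiv}, makes the same
contraction work for a threshold rate and for all initial states.

The article is organised as follows. Section~\ref{s:natural} recalls the
fluctuation identities we need, gives the averaging representation and states the
comparison formula. Section~\ref{s:solution} contains the main theorem and the
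analysis of the threshold. The remaining proofs are in Section~\ref{s:proofs}. No
result of \cite{ALW}, or of any other paper on tax processes, is assumed.

\section{Threshold tax processes with minimal bailouts}\label{s:natural}

\subsection{Preliminaries on scale functions}

The Laplace exponent of $X$ is
\[
  \psi(s)=cs+\tfrac12\sigma^2s^2
  +\int_0^\infty\bigl(e^{-s\theta}-1+s\theta\Ind_{\{\theta\le1\}}\bigr)\,\nu(\dd\theta),
  \qquad s\ge0,
\]
and $\psi'(0)=c-\int_{(1,\infty)}\theta\,\nu(\dd\theta)$ is finite by
\eqref{e:standing}. Let $\Phi(q)$ be the positive root of $\psi(s)=q$. The scale
function $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly
increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(s)-q)$ for
$s>\Phi(q)$. For $y\in\RR$, let
\[
  Z(y)=1+q\int_0^yW(u)\,\dd u,\qquad \overline Z(y)=\int_0^yZ(u)\,\dd u.
\]
All derivatives are right derivatives; in particular, $Z'=qW$.

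We use two classical results. Let $\tau$ be the first exit time of $X$ from
$[0,a]$. For $a>0$ and $X_0=y\in[0,a]$, by \cite[Theorem~8.1]{Kyp},
\begin{equation}\label{e:exit}
  \EE_y[e^{-q\tau};\,X_\tau\ge a]=\frac{W(y)}{W(a)},\qquad
  \EE_y[e^{-q\tau};\,X_\tau\le0]=Z(y)-Z(a)\frac{W(y)}{W(a)}.
\end{equation}
The first identity shows that $W(y)/W(y+u)$ increases with $y$ for each $u>0$. So
$W$ is log-concave on $(0,\infty)$, and therefore locally Lipschitz there, with
$W'>0$. Next, let $\hat\tau_a=\inf\{t\ge0:\sup_{s\le t}X_s-X_t>a\}$. By
\cite[Theorem~8.10]{Kyp}, which originates in \cite{AKP,Pis},
\begin{equation}\label{e:drawdown}
  \chi(a):=Z(a)-\frac{qW(a)^2}{W'(a)}=\EE[e^{-q\hat\tau_a}],\qquad a>0.
\end{equation}
In particular, $\chi$ decreases to zero. (For a pure drift, which these references
exclude, both displays are immediate from $W(y)=e^{qy/c}/c$.)

\subsection{Definition and value of threshold strategies}

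For $b\ge0$, let $\delta_b(z)=\alpha$ if $z\le b$ and $\delta_b(z)=\beta$ if
$z>b$. The \emph{natural tax process with minimal bailouts} and rate $\delta_b$
is the pair $(V,K)$ in the following result, which we prove in
Section~\ref{s:construction}.

\begin{proposition}\label{p:construction}
  For every path of $X$ there is exactly one pair $(V,K)$ such that $K$ is
  increasing and left-continuous with $K_0=0$, $\overline{X+K}$ is continuous,
  and
  \begin{equation}\label{e:VK}
    V_t=X_t+K_t-\int_0^t\delta_b(V_s)\,\dd(\overline{X+K})_s,\qquad
    V^+\ge0,\qquad \int_0^\infty\Ind_{\{V^+_s>0\}}\,\dd K^+_s=0.
  \end{equation}
  The control $\pi_b=(\delta_b(\overline V),K)$ is admissible, and its controlled
  process is $V$.
\end{proposition}

We will see that $V=\overline V$ almost everywhere for $\dd(\overline{X+K})$. Thus
$\pi_b$ is the control $(\delta_b(V),K)$, written with a left-continuous version
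of the tax rate.

The candidate for its value is the function found in \cite{ALW}. Put $R_0=0$ and
\[
  R_\gamma(m)=\frac{\gamma}{1-\gamma}Z(m)^{\frac1{1-\gamma}}
  \int_m^\infty Z(a)^{-\frac1{1-\gamma}}\bigl(1-\eta Z(a)\bigr)\,\dd a,
  \qquad\gamma\in(0,1),
\]
and, for $y\in\RR$ and $m\ge0$,
\begin{equation}\label{e:vb}
\begin{split}
  v_b(y,m)&=\eta\Bigl(\overline Z(y)+\frac{\psi'(0)}q\Bigr)+Z(y)h_b(m),\\
  h_b(m)&=\frac1{Z(m)}\biggl\{R_\alpha(m)
  +\Bigl(\frac{Z(m)}{Z(m\vee b)}\Bigr)^{\frac1{1-\alpha}}
  \bigl(R_\beta(m\vee b)-R_\alpha(m\vee b)\bigr)\biggr\}.
\end{split}
\end{equation}
We compare this with the functions
\[
  w_a(y)=\eta\Bigl(\overline Z(y)+\frac{\psi'(0)}q\Bigr)+Z(y)f(a),\qquad
  f(a)=\frac{1-\eta Z(a)}{Z'(a)}\le0,\qquad a>0.
\]
For $y\le a$, $w_a(y)$ is the value of a dividend barrier at $a$ with bailouts
\cite[Equation~(5.4)]{APP}, although we need only the formula. Let
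\[
  \kappa_b=\frac{\delta_b}{1-\delta_b},\qquad
  P_b(a)=\exp\biggl(-\int_0^a\kappa_b(u)\frac{Z'(u)}{Z(u)}\,\dd u\biggr).
\]
Since $\beta>0$ and $Z(\infty)=\infty$, the function $P_b$ decreases from $1$ to
$0$. Hence $\mu_{b,m}(\dd a)=-\dd P_b(a)/P_b(m)$ is a probability measure on
$(m,\infty)$, which we think of as the law of a random barrier.

\begin{lemma}[Averaging over barriers]\label{l:average}
  Let $b\ge0$.
  \begin{enumerate}
    \item\label{i:average} For $m\ge0$, $h_b(m)=\int f\,\dd\mu_{b,m}$, and so
      $v_b(y,m)=\int w_a(y)\,\mu_{b,m}(\dd a)$.
    \item\label{i:bounds} The function $h_b$ is nonpositive, bounded and locally
      Lipschitz on $[0,\infty)$, and $0\le\partial_yv_b(y,m)\le\eta$ for
      $y\le m$.
    \item\label{i:diagonal} Let $D_b(m)=\partial_yv_b(m,m)-1$. For $m>0$,
      \begin{equation}\label{e:D}
        D_b(m)=Z'(m)\bigl(h_b(m)-f(m)\bigr)
        =\frac{Z'(m)}{P_b(m)}\int_m^\infty P_b\,\dd f,
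      \end{equation}
      and $\partial_mv_b(m,m)=\kappa_b(m)D_b(m)$ if also $m\ne b$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{e:exit} and $\eta\ge1$, for $0\le y\le a$,
  \begin{equation}\label{e:gradient}
    w_a'(y)=\eta\Bigl(Z(y)-Z(a)\frac{W(y)}{W(a)}\Bigr)+\frac{W(y)}{W(a)}
    \in[0,\eta],
  \end{equation}
  while $w_a'(y)=\eta$ for $y<0$. Taking $y=1$ shows that $f$ is bounded on
  $[1,\infty)$. Also, $fP_b'=\kappa_bP_b(\eta Z-1)/Z$ is locally bounded on
  $[0,\infty)$. So $m\mapsto\int f\,\dd\mu_{b,m}$ is well defined, nonpositive,
  locally Lipschitz and bounded.

  With $k=\gamma/(1-\gamma)$, the definition of $R_\gamma$ reads
  \[
    \frac{R_\gamma(m)}{Z(m)}=-Z(m)^{k}\int_m^\infty f\,\dd(Z^{-k}),
  \]
  which also shows that its integral converges. Now $P_b$ is a constant multiple
  of $Z^{-k}$ on $[0,b]$ with $\gamma=\alpha$, and on $[b,\infty)$ with
  $\gamma=\beta$. Splitting $\int f\,\dd\mu_{b,m}$ at $m\vee b$ therefore gives
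  \[
    \frac{R_\alpha(m)}{Z(m)}
    +\Bigl(\frac{Z(m)}{Z(m\vee b)}\Bigr)^{\frac\alpha{1-\alpha}}
    \frac{R_\beta(m\vee b)-R_\alpha(m\vee b)}{Z(m\vee b)}=h_b(m).
  \]
  This proves \ref{i:average}, and averaging the bounds on $w_a'$ completes
  \ref{i:bounds}.

  The first equality in \eqref{e:D} is the definition of $f$. The second comes
  from integrating $P_b(m)h_b(m)=-\int_m^\infty f\,\dd P_b$ by parts.
  Differentiating this same relation gives $Zh_b'=\kappa_bZ'(h_b-f)$, which is
  the last claim.
\end{proof}

The next result, proved in Section~\ref{s:comparison}, measures any control
against any threshold.

\begin{proposition}[Comparison formula]\label{p:comparison}
  For every $b\ge0$ and every admissible control $\pi=(H,L)$,
  \begin{equation}\label{e:comparison}
    v^\pi(x,\bar x)\le v_b(x,\bar x)
    +\EE\int_0^\infty e^{-qs}\Lambda_s\,\dd S_s,\qquad
    \Lambda_s=D_b(\overline U_s)\,
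    \frac{\delta_b(\overline U_s)-H_s}{1-\delta_b(\overline U_s)},
  \end{equation}
  with equality if the bailouts of $\pi$ are minimal. In particular,
  $v^{\pi_b}(x,\bar x)=v_b(x,\bar x)$.
\end{proposition}

\section{Solution of the control problem}\label{s:solution}

Define
\[
  b^*=\inf\Bigl\{b>0:R_\beta(b)<\frac{Z(b)}{Z'(b)}\bigl(1-\eta Z(b)\bigr)\Bigr\}.
\]
The following is the main theorem of \cite{ALW}. We complete its proof in
Section~\ref{s:mainproof}.

\begin{theorem}\label{t:main}
  Under \eqref{e:standing}, $b^*$ is finite. For all $x\in\RR$ and
  $\bar x\ge x\vee0$, the control $\pi_{b^*}$, which combines the threshold rate
  $\delta_{b^*}$ with minimal bailouts, is optimal for \eqref{e:control}, and
  $v^*(x,\bar x)=v_{b^*}(x,\bar x)$.
\end{theorem}

In view of \eqref{e:comparison}, all we need to know about $b^*$ is the sign of
$D_{b^*}$.

\begin{lemma}\label{l:sign}
  We have $b^*<\infty$. Moreover, $D_{b^*}\ge0$ on $(0,b^*]$ and $D_{b^*}<0$ on
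  $(b^*,\infty)$.
\end{lemma}

\begin{proof}
  As in \cite[Section~5.3]{APP}, differentiation gives
  \[
    f'=\frac{W'}{qW^2}\,(\eta\chi-1).
  \]
  By \eqref{e:drawdown}, $a^*=\inf\{a>0:\eta\chi(a)<1\}$ is finite, and $f$ is
  increasing on $(0,a^*]$ and strictly decreasing on $(a^*,\infty)$. Therefore
  the continuous function
  \[
    J(m)=\int_m^\infty P_0\,\dd f,\qquad m>0,
  \]
  is decreasing on $(0,a^*]$ and strictly negative for $m\ge a^*$. Since
  $h_0=R_\beta/Z$, equation \eqref{e:D} with $b=0$ shows that
  $b^*=\inf\{m>0:J(m)<0\}$. It follows that $b^*\le a^*$, that $J<0$ on
  $(b^*,\infty)$, and that $J(b^*)=0$ if $b^*>0$.

  On $[b^*,\infty)$ we have $P_{b^*}=\lambda P_0$ for a constant $\lambda>0$.
  Hence
  \[
    \int_m^\infty P_{b^*}\,\dd f=
    \begin{cases}
      \lambda J(m)<0,& m>b^*,\\[1ex]
      \int_m^{b^*}P_{b^*}\,\dd f\ge0,& 0<m\le b^*,
    \end{cases}
  \]
  where the last inequality holds because $b^*\le a^*$. Now apply \eqref{e:D}.
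\end{proof}

\begin{remark}
  The cases $\alpha=0$, $\alpha=\beta$, $\eta=1$ and $\bar x=0$ need no separate
  treatment, here or below. We do not reprove the results of \cite{ALW} on
  general natural tax rates or on the Markov property, since the theorem does not
  depend on them.
\end{remark}

\section{Proofs}\label{s:proofs}

We begin with two elementary observations. The first is essentially
\cite[Lemma~2.1]{KZ}. Let $L$ be increasing with $L_0=0$, let $H$ be measurable
with values in $[\alpha,\beta]$, and suppose that $S=\overline{X+L}$ is
continuous. Define $U$ as in Definition~\ref{d:admissible} and put
$M_t=S_t-\int_0^tH_s\,\dd S_s$. Then $M$ is continuous and increasing,
$M_0=\bar x$, and $M-U=S-(X+L)\ge0$. If $X+L$ is continuous at $s$ and $U_s<M_s$,
then $S$ is constant near $s$. As $X+L$ has only countably many discontinuities,
\begin{equation}\label{e:max}
  U_s=U^+_s=M_s\quad\text{for $\dd S$-almost every $s$},
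  \qquad\text{and hence}\qquad M=\overline U.
\end{equation}
Also $U^+\le M\le S$. Since $(1-\beta)\,\dd S\le\dd M$, each set $\{s:M_s=m\}$ is
$\dd S$-null.

Second, write $\|Y\|_t=\sup_{s\le t}|Y_s|$. By \eqref{e:standing}, $X$ is the sum
of a square-integrable L\'evy martingale, a drift and an integrable compound
Poisson process. Doob's inequality gives $\EE\|X\|_t=O(t)$ as $t\to\infty$, so
that
\begin{equation}\label{e:moment}
  \EE\int_0^\infty e^{-qt}\|X\|_t\,\dd t<\infty.
\end{equation}

\subsection{Construction of the threshold tax process}\label{s:construction}

\begin{proof}[Proof of Proposition~\ref{p:construction}]
  Define $\Gamma$ on $[\bar x,\infty)$ by requiring $z\mapsto z-\Gamma(z)$ to be
  the inverse of $m\mapsto\bar x+\int_{\bar x}^m\dd u/(1-\delta_b(u))$. Then
  $\Gamma$ is piecewise linear, $\Gamma(\bar x)=0$, and
  $\Gamma'(z)=\delta_b(z-\Gamma(z))\in[0,\beta]$ for all but at most one $z$. If
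  $S$ is continuous and increasing with $S_0=\bar x$, a change of variables gives
  \begin{equation}\label{e:Gamma}
    M=S-\int_0^\cdot\delta_b(M_s)\,\dd S_s
    \quad\Longleftrightarrow\quad M=S-\Gamma(S).
  \end{equation}
  (For the forward implication, integrate $\dd S=\dd M/(1-\delta_b(M))$.)

  We also recall Skorokhod's lemma \cite{Whitt}: for a c\`adl\`ag path $Y$, the
  path $k_t=0\vee\sup_{s\le t}(-Y_s)$ is the only nonnegative, increasing
  c\`adl\`ag path such that $Y+k\ge0$ and $\dd k$, including its atom $k_0$ at
  zero, is carried by $\{Y+k=0\}$. On c\`adl\`ag paths $k$, define
  \[
    \Xi(k)_t=0\vee\sup_{s\le t}\Bigl(\Gamma\bigl((\overline{X+k})_s\bigr)-X_s\Bigr).
  \]
  Suprema are $1$-Lipschitz, so $\|\Xi(k)-\Xi(k')\|_t\le\beta\|k-k'\|_t$ for
  every $t$. Thus $\Xi$ has a unique fixed point $K^+$. It is adapted, being the
  limit of the iterates $\Xi^n(0)$, and
  \begin{equation}\label{e:Kbound}
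    K^+_t\le\frac{\|\Xi(0)\|_t}{1-\beta}\le\frac{2\|X\|_t}{1-\beta}.
  \end{equation}
  Put $S=\overline{X+K^+}$ and $V^+=X+K^+-\Gamma(S)$. By Skorokhod's lemma,
  $V^+\ge0$ and $\dd K^+$ is carried by $\{V^+=0\}$.

  Set $S_{0-}=\bar x$ and $K^+_{0-}=0$, and suppose that $S_t>S_{t-}$ for some
  $t\ge0$. Then $X_t+K^+_t=S_t$. Since $X$ has no positive jumps and
  $X_0\le\bar x$, the path $K^+$ must jump at $t$. This gives
  $0=V^+_t=S_t-\Gamma(S_t)>\bar x$, which is impossible. So $S$ is continuous and
  $S_0=\bar x$.

  Let $K_t=K^+_{t-}$ and $V=X+K-\Gamma(S)$. The right-continuous version of
  $\overline{X+K}$ is $\overline{X+K^+}=S$, so $\overline{X+K}=S$. With
  $M=S-\Gamma(S)$, equation \eqref{e:Gamma} shows that $V$ is the process
  controlled by $(\delta_b(M),K)$. Then \eqref{e:max} gives $M=\overline V$ and
  \eqref{e:VK}. The rate $\delta_b(M)$ is adapted, and it is left-continuous
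  because $M$ is continuous and increasing. Finally,
  $\EE\int_0^\infty e^{-qs}\,\dd K^+_s=q\,\EE\int_0^\infty e^{-qs}K^+_s\,\dd s$
  is finite by \eqref{e:moment} and \eqref{e:Kbound}. Hence $\pi_b$ is
  admissible.

  Conversely, let $(V,K)$ be any pair as in the statement. By \eqref{e:max} and
  \eqref{e:Gamma}, $V^+=X+K^+-\Gamma(\overline{X+K^+})$. Skorokhod's lemma gives
  $K^+=\Xi(K^+)$, and uniqueness follows.
\end{proof}

\subsection{Proof of the comparison formula}\label{s:comparison}

Fix $b$ and an admissible control $(H,L)$. Write $v=v_b$, $h=h_b$,
$M=\overline U$ and $\Delta L=L^+-L$, and complete the filtration.

\paragraph{Smoothing.}
Let $\varphi$ be a smooth probability density supported in $[0,1]$. For
$0<|\epsilon|\le1$ and a function $g$ of $y$, put
$g^\epsilon(y)=\int_0^1g(y+\epsilon u)\varphi(u)\,\dd u$; for $v$, this acts on
the first variable only. So does the operator
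\[
  \Aa_qg(y)=\tfrac12\sigma^2g''(y)+cg'(y)
  +\int_0^\infty\bigl(g(y-\theta)-g(y)+\theta g'(y)\Ind_{\{\theta\le1\}}\bigr)
  \,\nu(\dd\theta)-qg(y).
\]
We claim that, for all $y,m\ge0$,
\begin{equation}\label{e:generator}
  \Aa_qv^\epsilon(y,m)=0\quad\text{if }\epsilon>0,\qquad
  \Aa_qv^\epsilon(y,m)\ge0\quad\text{if }\epsilon<0.
\end{equation}
Fix $m$, and let $\ell(y)=\eta y+h(m)$ and $\rho=(\ell\Ind_{[0,\infty)})^\epsilon$.
By the definitions of $Z$ and $\overline Z$,
\[
  v^\epsilon(\cdot,m)=\ell^\epsilon+\eta\psi'(0)/q+q\,W*\rho.
\]
The function $\rho$ is smooth, zero on $(-\infty,-1]$ and affine on $[1,\infty)$.
So, for $s>\Phi(q)$, the function $W*\rho$ and its derivatives are integrable
against $e^{-sy}\,\dd y$. By Fubini's theorem, which Taylor's formula justifies,
$\Aa_q$ multiplies the Laplace transform of $W*\rho$ by $\psi(s)-q$. This cancels
the transform of $W$, and so the continuous functions $\Aa_q(W*\rho)$ and $\rho$
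are equal. Directly, $\Aa_q(\ell^\epsilon+\eta\psi'(0)/q)=-q\ell^\epsilon$.
Therefore
\[
  \Aa_qv^\epsilon(\cdot,m)=-q\,(\ell\Ind_{(-\infty,0)})^\epsilon.
\]
The right-hand side is nonnegative because $h\le0$, and it vanishes on
$[0,\infty)$ when $\epsilon>0$. This proves \eqref{e:generator}.

\paragraph{It\^o's formula.}
Take $n>\bar x$ and let $T=T_n=n\wedge\inf\{t\ge0:M_t\ge n\}$. Up to time $T$, we
have $0\le U^+\le M\le n$. On $(-\infty,n]\times[0,n]$, the first derivatives of
$v^\epsilon$ are bounded uniformly in $\epsilon$. Moreover, $v^\epsilon(y,m)$ has
the form $g_1(y)+g_2(y)h(m)$ with $g_1,g_2$ smooth, and
$\dd h(M)=h'(M)(1-H)\,\dd S$.

Apply It\^o's formula and the product rule to $e^{-qt}v^\epsilon(U^+_t,M_t)$.
Split each jump of $U^+$ into the jump of $X$, which leads to $U_s$, and the
bailout $\Delta L_s$ which follows it. The integrands against the Brownian part
and against the compensated jumps of size $-\theta$ are bounded by a constant and
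by a constant multiple of $\theta$, respectively. As
$\int(\theta\wedge\theta^2)\,\nu(\dd\theta)<\infty$, these two integrals have
mean zero at time $T$. Using \eqref{e:max}, we obtain
\begin{equation}\label{e:ito}
  \EE\bigl[e^{-qT}v^\epsilon(U^+_T,M_T)\bigr]-v^\epsilon(x,\bar x)=I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
  I_1&=\EE\int_0^Te^{-qs}\Aa_qv^\epsilon(U^+_s,M_s)\,\dd s,\\
  I_2&=\EE\int_0^Te^{-qs}\biggl(\int_0^1
    \partial_yv^\epsilon(U_s+r\Delta L_s,M_s)\,\dd r\biggr)\dd L^+_s,\\
  I_3&=\EE\int_0^Te^{-qs}\bigl[(1-H_s)\,\partial_mv^\epsilon(M_s,M_s)
    -H_s\,\partial_yv^\epsilon(M_s,M_s)\bigr]\,\dd S_s.
\end{align*}

\paragraph{Removing the smoothing.}
The limits in this paragraph hold by dominated convergence. As $\epsilon\to0$
from either side, the left-hand side of \eqref{e:ito} tends to the same expression
with $v$ in place of $v^\epsilon$. For $\dd S$-almost every $s$ we have
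$M_s\notin\{0,b\}$, and $Z'$ is continuous away from zero. So, by
Lemma~\ref{l:average}\ref{i:diagonal}, the bracket in $I_3$ tends to
\[
  (1-H_s)\kappa_b(M_s)D_b(M_s)-H_s\bigl(1+D_b(M_s)\bigr)=\Lambda_s-H_s.
\]

First let $\epsilon\downarrow0$. Then $I_1=0$, and
$\partial_yv^\epsilon\to\partial_yv$ everywhere, since $Z'$ is right-continuous.
As $U_s+r\Delta L_s\le M_s$, Lemma~\ref{l:average}\ref{i:bounds} gives
$\lim I_2\le\eta\,\EE\int_0^Te^{-qs}\,\dd L^+_s$. Hence
\begin{multline}\label{e:stopped}
  \EE\biggl[\int_0^Te^{-qs}H_s\,\dd S_s-\eta\int_0^Te^{-qs}\,\dd L^+_s
  +e^{-qT}v(U^+_T,M_T)\biggr]\\
  \le v(x,\bar x)+\EE\int_0^Te^{-qs}\Lambda_s\,\dd S_s.
\end{multline}

Now suppose that the bailouts are minimal, and let $\epsilon\uparrow0$. Then
$I_1\ge0$. For $\dd L^+$-almost every $s$ we have $U_s+r\Delta L_s\le U^+_s=0$,
and $\partial_yv^\epsilon(y,m)=\eta$ for $y\le0$ because $\epsilon<0$. So
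$I_2=\eta\,\EE\int_0^Te^{-qs}\,\dd L^+_s$, and we obtain the reverse of
\eqref{e:stopped}.

\paragraph{Removing the stopping.}
Since $0\le S\le\overline X+L$, admissibility and \eqref{e:moment} give
$\EE\int_0^\infty e^{-qs}S_s\,\dd s<\infty$, and hence also
$\EE\int_0^\infty e^{-qs}\,\dd S_s<\infty$. By
Lemma~\ref{l:average}\ref{i:bounds}, $\Lambda$ is bounded, and there is a constant
$C$ such that $|v(y,m)|\le C(1+m)$ for $0\le y\le m$. As $n\to\infty$ we have
$T_n\uparrow\infty$, and so
\[
  \EE\bigl|e^{-qT_n}v(U^+_{T_n},M_{T_n})\bigr|
  \le Cq\,\EE\int_{T_n}^\infty e^{-qs}(1+S_s)\,\dd s\to0.
\]
Letting $n\to\infty$ in \eqref{e:stopped} and in its reverse proves
\eqref{e:comparison} and the case of equality. The control $\pi_b$ has minimal
bailouts and $\Lambda=0$, which gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{t:main}}\label{s:mainproof}

By Lemma~\ref{l:sign}, $b^*<\infty$. Take any admissible control $\pi$, and let
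$b=b^*$ in Proposition~\ref{p:comparison}. When $0<\overline U_s\le b^*$, we have
$D_{b^*}(\overline U_s)\ge0$ and $\alpha-H_s\le0$. When $\overline U_s>b^*$, we
have $D_{b^*}(\overline U_s)<0$ and $\beta-H_s\ge0$. The remaining times are
$\dd S$-null. Thus $\Lambda\le0$ almost everywhere for $\dd S$, and
\[
  v^\pi(x,\bar x)\le v_{b^*}(x,\bar x)=v^{\pi_{b^*}}(x,\bar x).
\]
Since $\pi_{b^*}$ is admissible by Proposition~\ref{p:construction}, it is
optimal. \qed

\end{document}
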